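\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\size}{\mathsf{S}_z}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title{Robust Euclidean Coresets up to Constant Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the worst-case size of coresets for Euclidean $(k,z)$-clustering with $m$ outliers and relative error $\eps$. Huang, Li and Wu showed that this size is $\Theta(m)+\widetilde\Theta(Q_z+F_z)$ for explicit functions $Q_z$ and $F_z$ of $k$, $m$ and $\eps$. We determine the hidden logarithms. For all constants $z\ge1$ and $\gamma>0$, if $\eps$ is small enough and $k+m\eps^2\ge\eps^{-\gamma}$, the optimal size is
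\[
\Theta\Big(m+(Q_z+F_z)\log(2+k\eps^{z+2}+m\eps^{z+4})+k\min\{m,\eps^{-z}\log(1/\eps)\}\Big).
\]
The result is new even without outliers, where it gives $\Theta(k\log k)$ for every small fixed $\eps$. We also prove that the formula becomes false if the condition on $k+m\eps^2$ is dropped.
\end{abstract}

\section{Introduction}

We find the optimal size of robust Euclidean coresets up to constant factors, except in a narrow range where this size is $\eps^{-2-o(1)}$. In $(k,z)$-clustering with $m$ outliers, one chooses $k$ centers, discards $m$ data points and pays the $z$-th power of the distance from each remaining point to its nearest center. A robust coreset is a weighted subset that preserves this cost for all centers and all outlier budgets up to $m$.

Without outliers, the optimal size is known to be
\[
Q_z(k,\eps)=k\eps^{-2}\min\{k^{z/(z+2)},\eps^{-z}\}
\]
up to polylogarithmic factors \cite{CLSS22,CLSSS22,HLW24,HHLX26,PSS26}. With outliers, $\Omega(m)$ points are necessary \cite{HJLW23}. Following the upper bounds of \cite{HJLW23,HJLW26}, Huang, Li and Wu \cite{HLW26} proved that the optimal size is $\Theta(m)+\widetilde\Theta(Q_z+F_z)$, where
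\[
F_z(k,m,\eps)=\begin{cases}
\min\{km^{z/(z+2)}\eps^{-4/(z+2)},\,k\eps^{-z-2}\},&1\le z\le2,\\
\min\{km,\,k\sqrt m\,\eps^{-z/2},\,k\eps^{-z-2}\},&z>2.
\end{cases}
\]
Their upper bound carries an unspecified power of $\log(k/\eps)$, and their lower bound loses $\log^3(1/\eps)$. It is natural to guess that both losses come from the proofs, so that the answer is $\Theta(m+Q_z+F_z)$. We show that this guess is correct in some polynomial ranges of the parameters and too small in others, and we find the missing factors. When $k$ is subpolynomial in $1/\eps$, the guess can be too large.

\subsection{Preliminaries}
The exponent $z\ge1$ is fixed. Constants, including those in $\lesssim$ and $\asymp$, depend only on $z$ unless we say otherwise. Norms are Euclidean and logarithms are natural. A weighted set $E$ is viewed as a measure, and $E(f)=\sum_xw_E(x)f(x)$.

\paragraph{Robust coresets.} We use the definition of \cite{HLW26}. For real $b\ge0$, let $\cost^{(b)}(E,\calC)$ be the weighted sum of $\dist^z(x,\calC)$ after removing the $b$ units of weight farthest from $\calC$. Let $X\subset\R^d$ be a finite unweighted set with $|X|\ge m$. A subset $S\subseteq X$ with nonnegative weights of total at least $m$ is a \emph{robust $(\eps,m)$-coreset} if
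\[
|\cost^{(b)}(S,\calC)-\cost^{(b)}(X,\calC)|\le\eps\cost^{(b)}(X,\calC)
\]
for all sets $\calC$ of $k$ centers and all real $b\in[0,m]$. Let $\size(k,m,\eps)$ be the least $N$ such that every such $X$, in every dimension, has a robust $(\eps,m)$-coreset with at most $N$ points. Sets of fewer than $k$ centers can be padded with distant points.

\subsection{Our Results}
Put $\kappa=k+m\eps^2$ and
\[
\Psi=(Q_z+F_z)\log(2+\kappa\eps^{z+2})+k\min\{m,\eps^{-z}\log(1/\eps)\}.
\]
The main result is the following.

\begin{theorem}\label{thm:main}
For all $z\ge1$ and $\gamma>0$ there is $\eps_0>0$ such that
\[
\size(k,m,\eps)=\Theta_{z,\gamma}(m+\Psi)\qquad\text{whenever }\eps\le\eps_0\text{ and }k+m\eps^2\ge\eps^{-\gamma}.
\]
\end{theorem}

In particular, without outliers,
\[
\size(k,0,\eps)\asymp_{z,\gamma}\begin{cases}
k^{(2z+2)/(z+2)}\eps^{-2},&\eps^{-\gamma}\le k\le\eps^{-z-2},\\
k\eps^{-z-2}\log(2k\eps^{z+2}),&k>\eps^{-z-2}.
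\end{cases}
\]
So coresets for $k$-median and $k$-means cannot have size linear in $k$, even for constant error. The hypothesis of Theorem~\ref{thm:main} gives $m+\Psi\gtrsim\eps^{-2-\gamma}$, so the theorem follows from the next two.

\begin{theorem}\label{thm:ub}
There is a polynomial-time algorithm that, for any $X$, $k\ge1$, $0\le m\le|X|$ and $0<\eps<1/2$, outputs with probability at least $0.9$ a robust $(\eps,m)$-coreset of size
\[
m+O\big(\Psi+\eps^{-2}\log^{O(1)}(1/\eps)\big).
\]
\end{theorem}

\begin{theorem}\label{thm:lb}
If $\eps\le\eps_0(z,\gamma)$ and $\kappa\ge\eps^{-\gamma}$, then $\size(k,m,\eps)=\Omega_{z,\gamma}(m+\Psi)$.
\end{theorem}

The hypothesis on $\kappa$ is necessary, and the constant in the lower bound must tend to zero with $\gamma$.

\begin{theorem}\label{thm:corner}
There is a constant $C_z$ with the following property. For every $\eta>0$ there are $\gamma,\eps_0>0$ such that $\size(k,0,\eps)\le\eta\,Q_z(k,\eps)$ whenever $\eps\le\eps_0$ and $\log^{C_z}(1/\eps)\le k\le\eps^{-\gamma}$.
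\end{theorem}

We do not determine the exact order of $\size$ when $\kappa=\eps^{-o(1)}$. In that range $\size=\eps^{-2-o(1)}$, and a polylogarithmic gap remains.

\subsection{Technical Overview}

\paragraph{Upper bound.} Three ideas come from \cite{HLW26}: comparing truncated costs with a slack factor $1+\eps$, separating the clusters that lose half their weight from the others, and using the slack to pay for the variance on those clusters. We sample with the two-point summaries of \cite{HHLX26,PSS26}, which preserve mass and reference cost exactly. Our contribution is an analysis that loses only constants. The data are not split into regular instances. Instead, each query groups the sampled points by the ratio $R$ between their distance to the query and their radius in the reference solution. A single event controls all groups, and their errors decay geometrically in $R$.

If a group meets $j$ clusters, one center has entropy about $\min\{j,R^2\log(2+j/R^2)\}$ on it. The logarithm in this expression produces the factor $\log(2+\kappa\eps^{z+2})$.

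\paragraph{Lower bound.} As in \cite{HLW24,HHLX26,HLW26}, the instance is a grid whose rows are clusters. We need a center to lower the cost of a prescribed set of points by a fixed amount and to affect no other point. This calls for set systems that are realized by inner products with constant margin and are nevertheless hard to sparsify. Goh and Hatami \cite{GH26} found that point--line incidences over number fields have constant margin, and Adibelli and Tomon \cite{AT26} extended this to hyperplanes. We use the analogous systems over function fields, in two ways.

First, half of the singular values of the point--hyperplane incidence matrix equal the square root of the row sum. This replaces the hypercube kernel of \cite{HLW26} and removes its $\log^3(1/\eps)$ loss. Second, we cut the lines down to $\sigma$ points each, on a ground set of size $e^{O(\sigma)}$. A random subset of the ground set then contains many whole lines, so one center can select $\sigma$ points that the coreset underweights or overweights. This gains the logarithmic factors.

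\subsection{Related Work}
The dual view of clustering costs is also used for capacitated clustering \cite{PSS26}. A factor $\log k$ appears in the VC dimension of $k$-fold unions of halfspaces \cite{CKM19}, but that result imposes no margin, and a coreset lower bound needs one. Garcia--Stichtenoth codes were recently used for constant-cost communication protocols in \cite{NOF26}.

\section{Upper Bound}\label{sec:ub}
Let $s\ge k\eps^{-2}$ be a parameter and $L=\log(s/\eps)$. We build a set of size $m+O(s)$ with relative error $O(\eps)$. Replacing $\eps$ by a constant multiple changes our size bounds by a constant factor.

\paragraph{The construction.} As in \cite[Section~2.1]{HLW26}, the algorithm of \cite{FKRS18} gives centers $a_1,\dots,a_g$, $g\le2k$, whose cost $\Phi$ with $m$ outliers is $O(\min_\calC\cost^{(m)}(X,\calC))$. If $\Phi=0$, then $|X|\le m+2k$ and we output $X$. Otherwise scale $X$ so that $\Phi=s$. Keep the $m$ outliers, and split the other points into nonempty clusters $Y_i$ by nearest center. For $x\in Y_i$, put
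\[
n_i=|Y_i|,\quad \Phi_i=\sum_{x'\in Y_i}\|x'-a_i\|^z,\quad \Delta_i^z=\frac{2(\Phi_i+s/k)}{n_i},\quad y(x)=\|x-a_i\|^z+\Delta_i^z.
\]
Let $r(x)$ be the least integer power of $2$ with $r(x)^z\ge y(x)$. A \emph{ring} consists of the points of one cluster with a given value of $r$. Note that
\begin{equation}\label{eq:basic}
\textstyle\sum_xy(x)\le7s,\qquad n_ir(x)^z\ge2s/k\quad(x\in Y_i).
\end{equation}
Keep the $O(s)$ points with $r(x)\ge1$. The others have $y(x)\le1/2$. Partition them into $O(s)$ \emph{strata} $T$, each inside one cluster and with $\sum_{x\in T}y(x)\le1$. Greedy packing achieves this, and any such partition is allowed.

The nonnegative weightings of $T$ with total weight $|T|$ and weighted $y$-sum $\sum_{x\in T}y(x)$ form a polytope whose vertices have at most two nonzero entries. Write the all-ones weighting as a convex combination of vertices and sample a vertex $\nu_T$ accordingly, independently for all $T$. The coreset $S$ consists of the kept points and $\nu=\sum_T\nu_T$. It preserves $n_i$ and $\Phi_i$ for every $i$.

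Let $\nu'$ be an independent copy of $\nu$, let $\mu=\nu+\nu'$ and $P=\supp\mu$. Then $|P|=O(s)$ and $\mu(r^z)\lesssim s$. With independent uniform signs $\xi_T$, define
\[
Z(u)=\sum_T\xi_T(\nu_T-\nu_T')(u),\qquad \sigma(u)^2=\sum_T\big((\nu_T-\nu_T')(u)\big)^2.
\]
Since $\nu_T(r^z)\le2^z$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:var}
\sigma(u)^2\lesssim\mu(u^2r^{-z}).
\end{equation}

\paragraph{Queries.} A \emph{query} is a triple $(\calC,\ell,B)$ with $|\calC|=k$, $\ell\ge0$ and $B\subseteq[g]$ such that
\begin{equation}\label{eq:query}
\textstyle\sum_{i\in B}n_i\le2m,\qquad \dist(a_i,\calC)\ge\ell-\Delta_i\quad(i\in B).
\end{equation}
Put $e(x)=\min\{\dist(x,\calC),\ell\}$. Let $\rho_i=\ell$ for $i\in B$ and $\rho_i=e(a_i)$ for $i\notin B$. In both cases
\begin{equation}\label{eq:close}
|e(x)-\rho_i|\le2r(x)\qquad(x\in Y_i).
\end{equation}
Define $G=\sum_{i\notin B}n_i\rho_i^z$ and
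\[
\varphi(t)=\tfrac12\min\{t^z,\ell^z\}+\tfrac12\min\{(1+\eps)t^z,\ell^z\},\qquad v(x)=\varphi(e(x))-\varphi(\rho_i)\quad(x\in Y_i).
\]

\paragraph{Groups.} The \emph{level} of $x\in P\cap Y_i$ is $R=1$ if $\rho_i<8r(x)$. Otherwise it is the power of two $R\ge8$ with $Rr(x)\le\rho_i<2Rr(x)$. The points of level $1$ form the \emph{low group}. For $R\ge8$, the points of level $R$ form a \emph{good group} (those with $i\notin B$) and a \emph{bad group} (those with $i\in B$). Such a group meets each cluster in at most one ring. We write $j$ for the number of clusters it meets, and set $j=0$ for the low group. By \eqref{eq:close}, there is a constant $C_0$ such that, at level $R$,
\[
|v(x)|\le\omega(x):=C_0R^{z-1}r(x)^z.
\]
Choose $c_0\asymp1$ so that $8c_0C_0\le(3/4)^z$ and $c_0\eps$ is a power of two. Let $\alpha_R=c_0\eps R$ and $H(N,\rho)=\rho^2\log(2+N/\rho^2)$.

\begin{lemma}\label{lem:net}
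Fix $\nu,\nu',R,j$ and $\alpha\in[\alpha_R,1)$. Consider the functions $v\one_\Gamma$ on $P$, where $\Gamma$ is a group with parameters $R,j$ of some query. They have a net with pointwise accuracy $\alpha\omega$ and size $e^{O(kh(\alpha))}$, where
\[
h(\alpha)=L\alpha^{-2}+\min\{j\log(2/\alpha),H(j,R/\alpha)\}.
\]
\end{lemma}

We prove this in Section~\ref{sec:net}. For a power of two $\alpha\in[\alpha_R,1)$, let $\hat v$ be the net point of $v\one_\Gamma$ and set $v_{\Gamma,\alpha}=\hat v\,\one_{\{|\hat v|>3\alpha\omega\}}$. For $\alpha\ge1$ set $v_{\Gamma,\alpha}=0$. Then
\begin{equation}\label{eq:thresh}
|v\one_\Gamma-v_{\Gamma,\alpha}|\le4\alpha\omega\one_\Gamma;\qquad
\text{where }v_{\Gamma,\alpha}\ne0,\quad |v-v_{\Gamma,\alpha}|\le\alpha\omega\ \text{ and }\ |v|>2\alpha\omega.
\end{equation}
Consequently the support of every $v_{\Gamma,\alpha}$ lies in that of $v_{\Gamma,\alpha_R}$. Let $v^*=\sum_\Gamma v_{\Gamma,\alpha_R}$ and $W=\supp v^*$. Let $V$ be the $\mu$-integral of $(Rr)^z$ over the points of $W$ in bad groups, and put
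\[
\Pi=s+G+V,\qquad\lambda=\Pi/s\ge1.
\]
The $\mu$-integral of $(Rr)^z$ over the low and good groups is $O(s+G)$. Hence
\begin{equation}\label{eq:mass}
\mu\big((Rr)^z\one_W\big)\lesssim\Pi.
\end{equation}

\begin{lemma}\label{lem:reduction}
There is a constant $\delta_0>0$ with the following property. Suppose that, with probability at least $1-2\eps^z$ over $(\nu,\nu',\xi)$, every query satisfies $Z(v^*)\le\delta_0\eps\Pi$. Then $S$ is a robust $(O(\eps),m)$-coreset with probability at least $0.9$.
\end{lemma}
\begin{proof}
Write $f=e^z$, $f^+=\min\{(1+\eps)e^z,\ell^z\}$ and $\pi=(f^+-f)/2\ge0$. We first show that every query satisfies
\begin{equation}\label{eq:penalty}
Z(v)-\mu(\pi)\le Z(v^*)+O(\eps)(s+G)-c_0C_0\eps V.
\end{equation}
We have $Z(v-v^*)\le\mu(|v-v^*|)$. By \eqref{eq:thresh}, the low and good groups contribute $O(\eps)(s+G)$ to this. On a bad group, $|v|=\ell^z-(f+f^+)/2$ and $e\ge\frac34Rr$. Either $f^+=\ell^z$ and $\pi=|v|$, or $\pi=\eps e^z/2\ge4\alpha_R\omega$. So $\pi\ge\min\{|v|,4\alpha_R\omega\}$ there. By \eqref{eq:thresh}, $|v-v^*|-\pi$ is at most $0$ off $W$ and at most $-\alpha_R\omega=-c_0C_0\eps(Rr)^z$ on $W$. This proves \eqref{eq:penalty}.

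Take $\delta_0=c_0C_0$. The function $v^*$ vanishes at levels with $\alpha_R\ge1$, so $Z(v^*)\lesssim\eps^{1-z}s$ always holds. The hypothesis and \eqref{eq:penalty} therefore give a constant $C_1$ with
\[
\E\sup\big(Z(v)-\mu(\pi)-C_1\eps G\big)_+\lesssim\eps s,
\]
where the supremum is over queries. Since $\nu_T$ and $\nu'_T$ have equal mass,
\[
\nu(f)-\nu'(f^+)=(\nu-\nu')(v)-\mu(\pi).
\]
Swapping $\nu_T$ and $\nu_T'$ preserves their joint law, so we may replace $Z(v)-\mu(\pi)$ by $\nu(f)-\nu'(f^+)$ in the expectation. By Jensen's inequality, we may then replace either $\nu$ or $\nu'$ by its mean. The kept points satisfy $f\le f^+$. So by Markov's inequality, with probability at least $0.9$,
\begin{equation}\label{eq:onesided}
E(f)-E'(f^+)\lesssim\eps(s+G)\qquad\text{for all queries and both choices }\{E,E'\}=\{X,S\}.
\end{equation}

Fix $\calC$ and $b\le m$. Let $E\in\{X,S\}$ have the larger robust cost. Remove $b$ units of weight optimally from $E$, and choose $\ell$ so that the removed weight is at distance at least $\ell$ and the retained weight at distance at most $\ell$. Then
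\[
\cost^{(b)}(E,\calC)=E(f)-b\ell^z,\qquad(1+\eps)\cost^{(b)}(E',\calC)\ge E'(f^+)-b\ell^z.
\]
Let $B$ index the clusters that lose more than half their weight. At least half the weight of cluster $i$ lies within $\Delta_i$ of $a_i$, so \eqref{eq:query} holds. The other clusters retain at least half their weight, so the triangle inequality gives $G\le2^z(\cost^{(b)}(E,\calC)+s)$. Also $s=\Phi\lesssim\cost^{(b)}(X,\calC)$. Now \eqref{eq:onesided} gives
\[
0\le\cost^{(b)}(E,\calC)-\cost^{(b)}(E',\calC)\lesssim\eps\cost^{(b)}(E,\calC).\qedhere
\]
\end{proof}

Let $\Lambda_R=\log(2+1/(\eps R))$ and
\[
\calE(j,R)=\min\{j,\ R^{3/2}j^{1/4},\ R^2\Lambda_R^2\log(2+j/R^2)\}.
\]
This function increases with $j$ and satisfies $\calE(\lambda j,R)\le\lambda\calE(j,R)$ for $\lambda\ge1$.

\begin{lemma}\label{lem:chain}
For fixed $\nu,\nu'$, with probability at least $1-\eps^z$ over $\xi$, every query satisfies
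\[
Z(v^*)\lesssim\Pi\sqrt{k/s}\;\Sigma,\qquad\Sigma:=\sum_\Gamma\sqrt{R^{z-2}\big(L\Lambda_R^2+\calE(j,R)\big)/\lambda},
\]
where the sum is over the nonempty groups with $\alpha_R<1$.
\end{lemma}
\begin{proof}
There are $O(k\log^2(1/\eps))$ triples $(R,j,\alpha)$, and $h(\alpha)\ge L$. By Hoeffding's inequality and Lemma~\ref{lem:net}, with probability at least $1-\eps^z$ we have
\begin{equation}\label{eq:hoeffding}
|Z(u-u')|\lesssim\sigma(u-u')\sqrt{kh(\alpha)}
\end{equation}
for all triples, all thresholded net points $u$ at scale $\alpha$, and all $u'$ that are zero or thresholded net points at scale $2\alpha$. The increment $v_{\Gamma,\alpha}-v_{\Gamma,2\alpha}$ is supported in $W\cap\Gamma$ and bounded by $12\alpha\omega$. By \eqref{eq:var} and \eqref{eq:mass},
\begin{equation}\label{eq:increment}
\sigma(v_{\Gamma,\alpha}-v_{\Gamma,2\alpha})^2\lesssim\alpha^2R^{z-2}\Pi.
\end{equation}
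Telescoping gives $Z(v_{\Gamma,\alpha_R})\lesssim\sqrt{kR^{z-2}\Pi}\sum_\alpha\alpha\sqrt{h(\alpha)}$, with $O(\Lambda_R)$ terms in the sum.

The first term of $h$ contributes $O(\sqrt L\Lambda_R)$ to this sum. With $x=j\alpha^2/R^2$, the second term multiplied by $\alpha^2$ is $R^2\min\{x\log(2/\alpha),\log(2+x)\}$. This is at most a constant times each of
\[
j\alpha^2\log(2/\alpha),\qquad R^2x^{1/4}\log(2/\alpha),\qquad R^2\log(2+j/R^2).
\]
Summing square roots over $\alpha$ gives $O(\sqrt{\calE(j,R)})$. Finally, $\sqrt\Pi=\Pi/\sqrt{\lambda s}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ub}}\label{sec:ubproof}
Take $s=C_2(\Psi+\eps^{-2}\log^{C_3}(1/\eps))$, where $C_3$ and then $C_2$ are large constants. By Lemmata~\ref{lem:reduction} and~\ref{lem:chain}, it suffices to show that $k\eps^{-2}\Sigma^2/s$ is below a small constant for every query. Put $\bar R=\min\{k^{1/(z+2)},1/\eps\}$, so that $Q_z=k\eps^{-2}\bar R^z$. We bound $\Sigma$ by three sums, all over powers of two $R\lesssim1/\eps$. We shall use that $\sum_R\sqrt{R^a\Lambda_R^3}\lesssim_a\eps^{-a/2}$ for $a>0$.

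\paragraph{The $\calE$ terms of good groups.} By \eqref{eq:basic}, each cluster meeting a good group has $n_i\rho_i^z\ge R^zs/k$. Hence
\begin{equation}\label{eq:jgood}
j\le\lambda k/R^z,
\end{equation}
and these terms sum to at most $\Sigma_1=\sum_R\sqrt{R^{z-2}\calE(k/R^z,R)}$. If $k\le\eps^{-z-2}$, the first two entries of $\calE$ give
\begin{equation}\label{eq:decay}
R^{z-2}\calE(k/R^z,R)\le\bar R^z\min\{(\bar R/R)^2,(R/\bar R)^{(3z-2)/4}\}.
\end{equation}
If $k>\eps^{-z-2}$, the third entry gives the bound $O(R^z\Lambda_R^3\log(2+k\eps^{z+2}))$. In both cases
\[
k\eps^{-2}\Sigma_1^2\lesssim Q_z\log(2+k\eps^{z+2})\le\Psi.
\]

\paragraph{The $\calE$ terms of bad groups.} Let $t=mk/s$. The points of a bad group satisfy $r\le1/2$ and $Rr\le\ell<2Rr$. By \eqref{eq:basic} and \eqref{eq:query},
\[
R>\ell,\qquad j\le t(\ell/R)^z.
\]
In particular, there are no bad groups if $s\ge km$. Assume $s<km$, and let $\Sigma_2=\sum_\Gamma\sqrt{R^{z-2}\calE(j,R)}$ over the bad groups. Recall that $s\ge F_z$.
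\begin{itemize}
\item If $m\ge\eps^{-z-4}$, then $F_z=k\eps^{-z-2}$ and $t\le m\eps^{z+2}$. The third entry of $\calE$ gives
$\Sigma_2^2\lesssim\eps^{-z}\log(2+t\eps^2)\le\eps^{-z}\log(2+m\eps^{z+4})$.
\item If $m<\eps^{-z-4}$ and $z\le2$, then $F_z=k\eps^{-2}(m\eps^2)^{z/(z+2)}$ and $t\le(m\eps^2)^{2/(z+2)}$. The quantity $R^{z-2}\calE(j,R)$ is at most $t^{z/2}(R/\sqrt t)^{z-1/2}$ for $R\le\sqrt t$, and at most $t^{z/2}(\ell/R)^z$ for $R>\sqrt t$. So $\Sigma_2^2\lesssim t^{z/2}\le(m\eps^2)^{z/(z+2)}$.
\item If $m<\eps^{-z-4}$ and $z>2$, then $F_z=k\sqrt m\,\eps^{-z/2}$ and $t\le\sqrt m\,\eps^{z/2}$. The first entry of $\calE$ gives $\Sigma_2^2\lesssim\eps^{2-z}t\le\sqrt m\,\eps^{2-z/2}$.
\end{itemize}
In every case $k\eps^{-2}\Sigma_2^2\lesssim\Psi$.

\paragraph{The $L$ terms.} Let $\theta=\min\{z,4/z\}$. If $z\le2$, every group has $R^{z-2}/\lambda\le1=\bar R^{z-\theta}$. If $z>2$, a nonempty good group has $R^z\le\lambda k$ by \eqref{eq:jgood}, so
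\[
R^{z-2}/\lambda\le\min\{k,R^z\}R^{-2}\lesssim\min\{k^{(z-2)/z},\eps^{2-z}\}\le\bar R^{z-\theta}.
\]
The same final bound holds for the low group. The $L$ terms of these groups therefore sum to
\begin{equation}\label{eq:Lterms}
O\big(\sqrt{\bar R^{z-\theta}L}\,\log^2(1/\eps)\big).
\end{equation}
For $z>2$ and $s<km$, the bad groups add $O(\sqrt{\eps^{2-z}L})$. An inequality $s\ge A\log(s/\eps)$ with $A\ge1$ holds once $s$ exceeds a constant times $A\log(A/\eps)$. So it is enough that $s$ exceed a large constant times
\[
Q_z\bar R^{-\theta}\log^4(1/\eps)\log(k/\eps)\qquad\text{and, if }s<km,\qquad k\eps^{-z}\log(k/\eps).
\]
Now $\log(k/\eps)\lesssim\log(1/\eps)+\log(2+k\eps^{z+2})$. The first quantity is thus $O(\Psi)$ if $\bar R=1/\eps$ or $\bar R^\theta\ge\log^5(1/\eps)$. Otherwise $k\le\log^{O(1)}(1/\eps)$, and it is at most $\eps^{-2}\log^{O(1)}(1/\eps)$. If $s<km$, the last term of $\Psi$ equals $k\eps^{-z}\log(1/\eps)$, so the second quantity is $O(\Psi)$. This completes the proof.\qed

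\subsection{Proof of Lemma~\ref{lem:net}}\label{sec:net}
The next lemma is the usual proof of the dual Sudakov inequality. Its second part is an entropy estimate of Carl and Pajor \cite{CP88}.

\begin{lemma}\label{lem:gauss}
Let $\|\cdot\|_*$ be a seminorm on $\R^d$, let $\mathbf g$ be a standard Gaussian vector and let $\tau,a>0$. The Euclidean unit ball has a partition into at most $e^{a^2/2}/\Pr\{\|\mathbf g\|_*\le\tau\}$ parts of $\|\cdot\|_*$-diameter at most $4\tau/a$. In particular, given $N$ vectors of norm at most $1$ and $\rho\ge1$, it has a partition into $e^{O(H(N,\rho))}$ parts on which the inner product with each vector varies by at most $1/\rho$.
\end{lemma}
\begin{proof}
Let $K=\{\|\cdot\|_*\le\tau\}$. Take a maximal subset of the ball with pairwise $\|\cdot\|_*$-distances above $2\tau/a$. For $x$ in this subset, the sets $ax+K$ are disjoint. Since $K$ is symmetric, each has Gaussian measure at least $e^{-a^2/2}\Pr\{\mathbf g\in K\}$. This proves the first claim.

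For the second, let $\|\cdot\|_*$ be the largest absolute inner product with the given vectors, $\tau^2=2\log(2+N/\rho^2)$ and $a=4\tau\rho$. By \v Sid\'ak's inequality \cite{Sid67}, the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. So $\Pr\{\mathbf g\in K\}\ge(1-e^{-\tau^2/2})^N\ge e^{-2\rho^2}$.
\end{proof}

\begin{lemma}\label{lem:distance}
Given $N$ points $x\in\R^d$ with scales $\delta_x>0$ and a number $\rho\ge1$, there is a partition of $\R^d$ into $\exp(O(H(N,\rho)+\log(2N\rho)))$ parts on which each function $c\mapsto\min\{\|x-c\|,\rho\delta_x\}$ varies by at most $5\delta_x$.
\end{lemma}
\begin{proof}
Write $c=x_0+tu$, where $x_0$ is a given point nearest to $c$, $t\ge0$ and $\|u\|=1$. Label $c$ by $x_0$, by the vector $(\lfloor\min\{t/\delta_x,\rho+1\}\rfloor)_x$, and by the part containing $u$ in Lemma~\ref{lem:gauss} for the unit vectors in the directions $x-x_0$. The middle label is monotone in $t$, so it takes $O(N\rho)$ values.

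Suppose that $c'=x_0+t'u'$ has the same labels and that $\|x-c\|\le\rho\delta_x$. Then $t\le\|x-c\|$, so $|t-t'|\le\delta_x$. Also $\|x-x_0\|\le2\|x-c\|$. For $c''=x_0+tu'$ we get
\[
\big|\|x-c\|^2-\|x-c''\|^2\big|\le2t\|x-x_0\|/\rho\le4\|x-c\|^2/\rho.
\]
So $\|x-c\|$ and $\|x-c''\|$ differ by at most $4\delta_x$, while $\|c''-c'\|\le\delta_x$.
\end{proof}

We give each pair of a query and a group $\Gamma$ one of $e^{O(kh(\alpha))}$ labels, so that equal labels imply equal groups and $|v-v'|\lesssim\alpha\omega$ on $\Gamma$. Choosing one representative per label and rescaling $\alpha$ then proves Lemma~\ref{lem:net}.

\paragraph{Scalars.} First record $\Gamma$. Its intersection with each cluster is given by an interval of values of $r$, so there are $e^{O(kL)}$ choices. For each $t\in\{\ell,\rho_1,\dots,\rho_g\}$, record $(\lfloor\min\{t/r(x),20R\}/\alpha\rfloor)_{x\in P}$. By monotonicity in $t$, this also gives $e^{O(kL)}$ choices.

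For $x\in\Gamma\cap Y_i$, both $e(x)$ and $\rho_i$ are at most $10Rr(x)$. On that range, $\varphi(t)$ is an $O((Rr(x))^{z-1})$-Lipschitz function of $t$ and $\min\{\ell,20Rr(x)\}$. By symmetry between the two queries, it remains to ensure that $e'(x)\le e(x)+O(\alpha r(x))$. If $e(x)=\ell$, the label of $\ell$ does this. Otherwise $e(x)=\|x-c\|$ for some $c\in\calC$. We label each of the $k$ centers so that any $c'$ with the same label as $c$ satisfies
\begin{equation}\label{eq:goal}
\|x-c'\|\le\|x-c\|+O(\alpha r(x)).
\end{equation}

\paragraph{The low group.} Apply Lemma~\ref{lem:distance} to $P$ with $\delta_x=\alpha r(x)$ and $\rho=16/\alpha$. This uses $e^{O(L\alpha^{-2})}$ labels and gives \eqref{eq:goal}.

\paragraph{Levels $R\ge8$.} Let $J$ index the $j$ clusters meeting $\Gamma$, and let $r_i$ be the value of $r$ on $\Gamma\cap Y_i$. Every center is at distance at least $\rho_i-r_i$ from $a_i$. If $e(x)=\|x-c\|$ with $x\in\Gamma\cap Y_i$, then
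\[
\|x-c\|\ge\tfrac34Rr_i,\qquad\|a_i-c\|\le\rho_i+3r_i\le3Rr_i.
\]
We give each center $c$ two labels. The first is one of the following, whichever takes fewer values:
\begin{itemize}
\item the vector $(\lfloor\min\{(\|a_i-c\|-\rho_i)/r_i,5\}/\alpha\rfloor)_{i\in J}$, which takes $e^{O(j\log(2/\alpha))}$ values;
\item the part containing $c$ in Lemma~\ref{lem:distance} for the points $(a_i)_{i\in J}$, with scales $\alpha r_i$ and $\rho=4R/\alpha$, which takes $e^{O(H(j,R/\alpha)+L)}$ values.
\end{itemize}
Either choice ensures that $\|a_i-c'\|=\|a_i-c\|+O(\alpha r_i)$.

For the second label, among the $i\in J$ with $\|c-a_i\|\le3Rr_i$, choose $i_0$ with the least $r_{i_0}$. (If there is none, record this fact.) Record $i_0$ and the part containing $(c-a_{i_0})/(3Rr_{i_0})$ in Lemma~\ref{lem:gauss}, applied with $\rho=1/\alpha$ to the vectors $(x-a_i)/r_i$ for $i\in J$ and $x\in\Gamma\cap Y_i$. This label takes $e^{O(L\alpha^{-2})}$ values. It ensures that $|\langle x-a_i,c'-c\rangle|\le3\alpha Rr_ir_{i_0}\le3\alpha Rr_i^2$. Hence
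\[
\|x-c'\|^2-\|x-c\|^2=\|a_i-c'\|^2-\|a_i-c\|^2-2\langle x-a_i,c'-c\rangle=O(\alpha Rr_i^2),
\]
and \eqref{eq:goal} follows.\qed

\section{Lower Bound}

\subsection{Setup}
We always have
\begin{equation}\label{eq:trivial}
\size(k,m,\eps)\ge m.
\end{equation}
Indeed, let $|X|=m\ge1$, place one center at $x\in X$ and take $b=m-1$. The cost is zero, and the coreset has weight at least $m$, so it must contain $x$.

For $\beta\ge1$, call a family of subsets of a finite set $\Omega$ \emph{$\beta$-separated} if there are distinct unit vectors $\phi(x)$ for $x\in\Omega$, and vectors $\psi(A)$ of norm at most $\beta$ for $A$ in the family, such that
\[
\langle\phi(x),\psi(A)\rangle=1\quad(x\in A),\qquad0\le\langle\phi(x),\psi(A)\rangle\le\tfrac12\quad(x\notin A).
\]
The empty set is always included, with $\psi=0$. The singletons form a $1$-separated family. Disjoint unions of $\beta$-separated systems are $\beta$-separated, by taking orthogonal sums.

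A \emph{grid} is given by $\beta$-separated families on $\Omega_1$ and $\Omega_2$ and an integer $\varrho\ge1$. Its $j=\varrho|\Omega_1|$ rows are the elements of $[\varrho]\times\Omega_1$, and its $D=|\Omega_2|$ columns are the elements of $\Omega_2$. A \emph{rectangle} is a set of cells
\[
\Big(\bigcup_{i\in[\varrho]}\{i\}\times A_i\Big)\times A,
\]
where each $A_i$ is in the first family and $A$ is in the second. For $\delta>0$ and $0<\chi\le u/2$, the grid is \emph{$(\delta,K,u,\chi)$-hard} if some set $Z$ of cells has the following property. For every nonnegative weighting $w$ of the cells with $|\supp w|\le\delta jD$ and total weight at most $6jD$, some union $U$ of at most $K$ rectangles satisfies
\[
|U|\le u/2,\qquad\big|w(U)-|Z\cap U|\big|\ge\chi.
\]

The next lemma turns a hard grid into a point set. The treatment of the outlier budget follows \cite[Section~3.4]{HLW26}.

\begin{lemma}\label{lem:embed}
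Take a $(\delta,K,u,\chi)$-hard grid with $\delta\le1$, and put $n=KD$. Suppose that $2K\le k$, $R\ge2$, $\varrho\le R^2$ and
\begin{equation}\label{eq:conditions}
u\le n/2,\qquad jD\le u+m,\qquad\chi R^{z-1}\ge C\beta\eps(n+uR^z),
\end{equation}
where $C$ is a large constant depending only on $z$. Then $\size(k,m,\eps)\ge\delta n/6$.
\end{lemma}
\begin{proof}
If $j>K$, then $m\ge jD-u\ge n/2$ and \eqref{eq:trivial} suffices. Otherwise take $\lfloor K/j\rfloor$ copies of the grid, called blocks. They have between $n/2$ and $n$ cells in total. For each block and each $i\in[\varrho]$, put a copy of the vectors $\phi_1,\psi_1$ of the first family in its own orthogonal subspace. Use one more subspace, shared by all blocks, for the vectors $\phi_2,\psi_2$ of the second family, and add one more coordinate. For each block and each cell of $Z$, with row $x$ and column $y$, let $X$ contain the point
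\[
(R\phi_1(x),\ \phi_2(y),\ 0).
\]
Taking $w=\one_Z$ in the definition of hardness shows that $|Z|>\delta jD$, so $\delta n/2\le|X|\le n$. By \eqref{eq:trivial}, we may assume that $|X|\ge m$.

Suppose that $S$ is a coreset with $|S|<\delta n/6$. All points have the same norm, so a center at the origin shows that the total weight of $S$ is within $\eps n$ of $|X|$ and at most $2|X|$. By averaging, on some block the weighting $w$ of $S$ has support at most $\delta jD$ and total at most $6jD$. Call this block \emph{far}, and let $U$ be the union of rectangles given by hardness.

Let $\vartheta=1/(2\beta)$, $d_0^2=2R^2+1-3\vartheta R$ and $d_1^2=d_0^2-\vartheta R$. The set $\calC_0$ consists of $(0,0,\sqrt{R^2-3\vartheta R})$ and the points $(R\phi_1(x),0,0)$ for all rows $x$ outside the far block. Points of the far block are at distance $d_0$ from $\calC_0$, and all other points are at distance $1$. To form $\calC_1$, add for each rectangle of $U$ the center
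\[
\Big(\vartheta\sum_{i\in[\varrho]}\psi_1(A_i),\ \vartheta R\psi_2(A),\ \zeta\Big),
\]
where $\psi_1(A_i)$ lies in the $i$-th subspace of the far block and $\zeta$ makes the norm equal to $R$. This is possible because $\vartheta^2\beta^2(\varrho+R^2)\le R^2$. The inner product of this center with a data point is $2\vartheta R$ on the rectangle and at most $\frac32\vartheta R$ elsewhere. So passing to $\calC_1$ lowers the distance to $d_1$ on $U$ and changes no other distance. We have $|\calC_1|\le2K\le k$, $R\le d_1<d_0\le2R$ and
\[
\Delta:=d_0^z-d_1^z\gtrsim R^{z-1}/\beta.
\]

Use the budget $b=(|Z|-u)_+\le m$. If $E\in\{X,S\}$ has total weight $N_E$, far weight $W_E$ and weight $U_E$ on $U$, then
\begin{align*}
\cost^{(b)}(E,\calC_0)&=N_E-b+(d_0^z-1)(W_E-b)_+,\\
\cost^{(b)}(E,\calC_1)&=\cost^{(b)}(E,\calC_0)-\Delta\min\{U_E,(W_E-b)_+\}.
\end{align*}
For $E=X$, the minimum is $|Z\cap U|$ and both costs are at most $\Xi=n+u(2R)^z$. Since $\Delta\le d_0^z-1$, the coreset guarantee gives
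\[
\Delta\big|(W_S-b)_+-(|Z|-b)\big|\le2\eps\Xi,\qquad
\Delta\big|\min\{w(U),(W_S-b)_+\}-|Z\cap U|\big|\le2\eps\Xi.
\]
If $b=0$, the last minimum is $w(U)$, so $\Delta\chi\le2\eps\Xi$. If $b>0$, then $|Z|-b=u$, so $\Delta\big|\min\{w(U),u\}-|Z\cap U|\big|\le4\eps\Xi$. As $|Z\cap U|\le u/2$ and $\chi\le u/2$, this gives $\Delta\chi\le4\eps\Xi$. Both conclusions contradict \eqref{eq:conditions}.
\end{proof}

\subsection{Two Set Systems}
The following lemmata hold for every sufficiently small absolute constant $\delta>0$, and we fix one such $\delta$. They are proved in Section~\ref{sec:systems}.

\begin{lemma}\label{lem:large}
Let $h,t\ge1$ be integers and $M=256^{ht}$. There are an integer $N\le256^{65h}$, a set $\Omega$ of size $MN$, a subset $Z\subseteq\Omega$ and a $16^t$-separated family $(A_{ab})_{a\in[M],b\in[N]}$ of $M$-element subsets of $\Omega$ with the following properties. For each $a$, the sets $A_{ab}$ partition $\Omega$. For every $w\in\R^\Omega$ with $|\supp w|\le\delta|\Omega|$,
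\[
\frac1{MN}\sum_{a,b}\big|w(A_{ab})-|Z\cap A_{ab}|\big|\ge\delta\sqrt M.
\]
\end{lemma}

\begin{lemma}\label{lem:short}
Let $G,\sigma\ge1$ be integers with $\sigma\le\max\{1,\delta\log G\}$. There are a $16$-separated family of $\sigma$-element subsets of $[G]$ and a set $Z\subseteq[G]$ with the following property. Let $w\ge0$ have support at most $\delta G$ and total weight at most $24G$, and let $1\le K'\le\max\{1,\delta G/\sigma\}$ be an integer. Then some union $U$ of at most $K'$ members of the family satisfies $\big|w(U)-|Z\cap U|\big|\ge\delta K'\sigma$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:lb}}
In this subsection constants may also depend on $\gamma$. We choose small constants $c_2,c_3,c_1$ in this order, and then $\eps_0$. By \eqref{eq:trivial}, it suffices to prove $\size\gtrsim\Psi$, and each term of $\Psi$ can use its own instance.

If $k=1$, then $m\gtrsim\eps^{-2}$, so $Q_z+F_z\lesssim m$. If moreover $\kappa\eps^{z+2}\ge1$, the first term of $\Psi$ is $O(\eps^{-z-2}\cdot\kappa\eps^{z+2})=O(m)$. Hence $\Psi\lesssim m$. From now on let $k\ge2$ and $K=\lfloor k/2\rfloor\ge k/3$.

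\paragraph{Step 1: if $\kappa\eps^{z+2}<c_3$, then $\size\gtrsim k\eps^{-2}\kappa^{z/(z+2)}$.}
Let $R=\lceil\kappa^{1/(z+2)}\rceil$ and $t=\lceil130/\gamma\rceil$. Let $M=256^{ht}$ be the largest number of this form with $\eps R\sqrt M\le c_2$. For small $c_3$ we have $h\ge1$, and $M\asymp(\eps R)^{-2}$. In Lemma~\ref{lem:large},
\[
N\le M^{65/t}\le\eps^{-\gamma}\le\kappa,
\]
so $N$ has a multiple $D_0\in[\kappa,2\kappa]$. Let $\Omega_1$ be a single point and $\varrho=j=R^2$. Let $\Omega_2$ consist of $D_0/N$ copies of $\Omega$, so that $D=D_0M$. Use the set $Z$ of the lemma in each row of each copy.

This grid is $(\delta/2,K,u,\chi)$-hard with $u=6jKM$ and $\chi=\delta jK\sqrt M/4$. Indeed, for at least half of the pairs of a row and a copy, $w$ has support at most $\delta|\Omega|$. By averaging, we can choose one index $a$ in each copy so that the absolute discrepancies of the $D_0$ disjoint sets $A_{ab}$, summed over all rows, total at least $\delta jD_0\sqrt M/2$. Keep the $K\le D_0$ sets that contribute most. One sign accounts for at least half of their contribution. For each kept set, form a rectangle from the rows whose discrepancy has this sign.

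We check \eqref{eq:conditions}. Since $\kappa$ is large, $12R^2\le D_0$, so $u\le n/2$. Next,
\[
jD\le2R^2M(3K+m\eps^2)\le u+2c_2^2m\le u+m.
\]
Finally, $n+uR^z\le8KR^{z+2}M$ and $\chi R^{z-1}=\delta KR^{z+1}\sqrt M/4$, so the last condition holds for small $c_2$. Lemma~\ref{lem:embed} gives $\size\gtrsim KD_0M\asymp k\eps^{-2}\kappa^{z/(z+2)}$.

\paragraph{A second grid.} Let $R=\lfloor c_1/\eps\rfloor$ and $1\le\varrho\le R^2$. Let $\Omega_1=[G]$ carry the family of Lemma~\ref{lem:short}, and let $\Omega_2$ carry the singletons, with $D=\varrho\sigma\lceil R^z\rceil$. A \emph{fiber} is the copy of $[G]$ given by one $i\in[\varrho]$ and one column. Use the set $Z$ of the lemma in every fiber. Suppose that
\begin{equation}\label{eq:Kprime}
K':=\lceil K/D\rceil\le\max\{1,\delta G/\sigma\}.
\end{equation}
Then the grid is $(\delta/4,K,u,\chi)$-hard with $u=8\varrho K\sigma/\delta$ and $\chi=\delta\varrho K\sigma/8$. Indeed, Lemma~\ref{lem:short} applies to at least half of the fibers. Choose the $\lfloor K/K'\rfloor\le D$ columns that contain the most such fibers. In these columns the lemma gives unions whose absolute discrepancies total at least $\delta\varrho K\sigma/4$. Keep those of the dominant sign. Within one column, the kept unions together form a union of $K'$ rectangles.

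The first and third conditions in \eqref{eq:conditions} hold for small $c_1$ and $\eps_0$. So
\begin{equation}\label{eq:second}
\size\gtrsim KD\asymp k\varrho\sigma\eps^{-z}\qquad\text{if \eqref{eq:Kprime} holds and }\varrho GD\le u+m.
\end{equation}

\paragraph{Step 2: if $\kappa\eps^{z+2}\ge c_3$, then $\size\gtrsim k\eps^{-z-2}\log(2+\kappa\eps^{z+2})$.}
In the second grid take
\[
\varrho=R^2,\qquad G_*=\max\Big\{\frac{2K}{\delta R^{z+2}},\sqrt{\frac m{8R^{z+4}}}\Big\},\qquad G=\lceil G_*\rceil,\qquad\sigma=\max\{1,\lfloor\delta\log G\rfloor\}.
\]
For small $c_1$ we have $G_*\ge1$, so $G\le2G_*$. Also $G^2\gtrsim\kappa\eps^{z+2}$, so $\sigma\gtrsim\log(2+\kappa\eps^{z+2})$. If $K>D$, then $K'\le2K/D\le\delta G/\sigma$, so \eqref{eq:Kprime} holds. Moreover $\varrho GD\le2R^{z+4}G\sigma$. This is at most $u$ if the first entry defines $G_*$. If the second does, it is at most $m$, because $\sigma\le G$. Now apply \eqref{eq:second}.

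\medskip
Steps 1 and 2 give $\size\gtrsim Q_z$ in all cases. They give the whole first term of $\Psi$ unless $z>2$ and $\kappa\eps^{z+2}<c_3$. In that remaining case the logarithm is bounded, and we need $\size\gtrsim F_z$. For $m<\eps^{-z}$ we have $F_z\le km$, which Step 4 covers. Step 3 treats larger $m$.

\paragraph{Step 3: if $\eps^{-z}\le m\le\eps^{-z-4}$, then $\size\gtrsim k\sqrt m\,\eps^{-z/2}$.}
In the second grid take $G=\sigma=1$ and $\varrho=\min\{R^2,\lfloor\sqrt{m\eps^z}\rfloor\}$. Then $D\asymp\sqrt m\,\eps^{-z/2}$ and $\varrho D\le2\varrho^2R^z\le m$. If $K\le D$, apply \eqref{eq:second}. Otherwise $D\lesssim\min\{k,\eps^{-z-2}\}$, and
\[
kD=kD^{2/(z+2)}D^{z/(z+2)}\lesssim Q_z\lesssim\size.
\]

\paragraph{Step 4: $\size\gtrsim k\min\{m,\eps^{-z}\log(1/\eps)\}$.}
Let $R=\lfloor c_1\min\{m^{1/z},1/\eps\}\rfloor$. If $R<4$, then $m=O(1)$ and $km\lesssim Q_z$. Otherwise put
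\[
\sigma=\max\big\{1,\lfloor\min\{m\eps^z,\delta\log R\}\rfloor\big\},\qquad D=\sigma\lceil R^z\rceil.
\]
Then $D\le m$ and $D\asymp\min\{m,\eps^{-z}\log(1/\eps)\}$.

Suppose that $K\le\delta\lceil R^z\rceil$. Take a grid with one row, whose columns carry the family of Lemma~\ref{lem:short} with $G=D$. It is $(\delta,K,2K\sigma,\delta K\sigma)$-hard, and \eqref{eq:conditions} holds for small $c_1$. So $\size\gtrsim KD$.

If instead $K>\delta\lceil R^z\rceil$, then $R^z\lesssim\min\{k,\eps^{-z}\}$, and
\[
kD\lesssim k\sigma(R^z)^{2/(z+2)}(R^z)^{z/(z+2)}\lesssim\log(1/\eps)\,\eps^{4/(z+2)}Q_z\lesssim Q_z\lesssim\size.
\]
This completes the proof.\qed

\subsection{Proofs of Lemmata~\ref{lem:large} and~\ref{lem:short}}\label{sec:systems}
Let $\F=\F_{256}$. Garcia and Stichtenoth \cite{GS96} construct, for each $e\ge1$, a function field over $\F$ with genus at most $16^e$ and at least $15\cdot16^e+1$ rational places. Given $h\ge1$, take the least $e\ge1$ with $16^e\ge h$. Fix one rational place $P_\infty$, and let $\mathcal P$ be the set of the others. By the Riemann--Roch theorem, the space of functions with no poles except one of order at most $2\cdot16^e$ at $P_\infty$ contains a subspace $\calV$ of dimension $h$. Let $\calV'$ be the corresponding full space for order $4\cdot16^e$. Then $\calV'$ contains $\calV$ and all products of two elements of $\calV$, and $\dim\calV'\le4\cdot16^e+1\le65h$. A nonzero element of $\calV'$ has at most $4\cdot16^e\le|\mathcal P|/2$ zeros in $\mathcal P$.

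For $t\ge1$, let $\Omega=\calV^t\times\calV'$. For $(a,b)\in\calV^t\times\calV'$, define the hyperplane
\[
A_{ab}=\{(x,y)\in\Omega:y=a\cdot x+b\}.
\]
With orthonormal vectors $\mathbf e_{p,x',y'}$ indexed by $\mathcal P\times\F^t\times\F$, put
\[
\phi(x,y)=\frac1{\sqrt{|\mathcal P|}}\sum_{p\in\mathcal P}\mathbf e_{p,x(p),y(p)},\qquad
\psi(A_{ab})=\frac1{\sqrt{|\mathcal P|}}\sum_{p\in\mathcal P}\sum_{x'\in\F^t}\mathbf e_{p,x',a(p)\cdot x'+b(p)}.
\]
The vectors $\phi(x,y)$ are distinct unit vectors, and $\|\psi(A_{ab})\|=16^t$. Their inner product is the fraction of places at which $y-a\cdot x-b\in\calV'$ vanishes. So the hyperplanes are $16^t$-separated.

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Take this system, with $N=|\calV'|$ and $n=MN$. Only the discrepancy bound remains to be proved. We may assume that $n$ exceeds any absolute constant. Otherwise a small $\delta$ forces $w=0$, and $Z=\Omega$ works.

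Let $B$ be the $n\times n$ incidence matrix. Each $\F$-linear functional $l$ on $\calV'$ gives a real character $\chi_l(y)=(-1)^{\operatorname{Tr}l(y)}$, and these characters are orthogonal. The matrix $B$ maps the function $f(x)\chi_l(y)$ to
\[
(a,b)\longmapsto\chi_l(b)\sum_x\chi_l(a\cdot x)f(x).
\]
Call $l$ nondegenerate if it does not vanish on $x\calV$ for any nonzero $x\in\calV$. In that case $(\chi_l(a\cdot x))_{a,x}$ is an $M\times M$ Hadamard matrix. Each space $x\calV$ has dimension $h$, and there are at most $(256^h-1)/255$ of them. So at most a $1/255$ fraction of the functionals are degenerate. Let $O$ be the orthogonal projection onto the span of the functions $f(a)\chi_l(b)$ with $l$ nondegenerate. Then $T=OB/\sqrt M$ is a partial isometry with the same range as $O$, and its rank is at least $n/2$.

Let $Z$ be a uniformly random subset of $\Omega$, and let $\delta_1\le1/8$ be a small absolute constant. Suppose that some $w$ with $|\supp w|\le\delta_1n$ has $\|B(\one_Z-w)\|_1<\delta_1^2n\sqrt M$. Then at most $\delta_1n$ entries of $B(\one_Z-w)/\sqrt M$ exceed $\delta_1$ in absolute value. So $T\one_Z$ is within distance $\delta_1\sqrt n$ of a subspace $T(\R^I)+O(\R^{I'})$, where $I$ and $I'$ are sets of at most $\delta_1n$ coordinates.

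For fixed $I,I'$, this distance is $\|T'\one_Z\|$ for a partial isometry $T'$ of rank at least $n/4$. Its square has mean at least $n/16$. By Talagrand's inequality \cite{Tal95}, a convex $1$-Lipschitz function of a uniform point of $\{0,1\}^n$ deviates from its median by $a$ with probability at most $4e^{-a^2/4}$. So the distance is at most $\sqrt n/8$ with probability $e^{-\Omega(n)}$. There are $e^{O(\delta_1\log(1/\delta_1))n}$ pairs $I,I'$. For small $\delta_1$, some $Z$ therefore admits no such $w$, and any $\delta\le\delta_1^2$ works.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
For $\sigma=1$, use the singletons and $Z=[G]$, and let $U$ consist of $K'$ points outside $\supp w$.

Let $\sigma\ge2$, so that $G\ge e^{\sigma/\delta}$ and $K'\le\delta G/\sigma$. Take $t=1$ and $h=\sigma$ above. Restrict the lines $A_{ab}$ to $\{x_1,\dots,x_\sigma\}\times\calV'$, where $x_1,\dots,x_\sigma\in\calV$ are distinct. Every line now has $\sigma$ points, every point lies on $|\calV|=256^\sigma$ lines, and two lines share at most one point. The ground set has $G_0=\sigma|\calV'|\le G$ points, so disjoint copies of it cover at least half of $[G]$. Our family consists of the lines in these copies. Uncovered points receive new orthogonal unit vectors.

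A \emph{fractional matching} gives the lines weights $p_A\ge0$ such that each load $p(x)=\sum_{A\ni x}p_A$ is at most $1$. For $f\in\R^G$, write $f(A)=\sum_{x\in A}f(x)$ and define the seminorm
\[
\|f\|_*=\max_p\Big|\sum_Ap_Af(A)\Big|\le\|f\|_1,
\]
where the maximum is over fractional matchings.

Let $\xi\in\{\pm1\}^G$ be uniform. We claim that $\E\|\xi\|_*\ge G/24$. Call a line positive if $\xi=1$ on all its points, and let $d=2^{1-\sigma}|\calV|$. Give weight $1/(3d)$ to each positive line all of whose points lie on at most $3d$ positive lines. This is a fractional matching. Given that $A$ is positive, the number of other positive lines through a point of $A$ is binomial with mean at most $d$. By Chebyshev's inequality, $A$ then receives weight with probability at least $1-\sigma/d\ge1/2$. So each copy contributes in expectation at least
\[
|\calV||\calV'|\cdot2^{-\sigma}\cdot\frac12\cdot\frac\sigma{3d}=\frac{G_0}{12},
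\]
which proves the claim.

Let $\one_Z=(1+\xi)/2$. For any fixed $w'$, the symmetry of $\xi$ and the triangle inequality give $\E\|\one_Z-w'\|_*\ge G/48$. Changing one sign changes this seminorm by at most $1$. By the bounded differences inequality,
\[
\Pr\{\|\one_Z-w'\|_*\le G/96\}\le e^{-2G/96^2}.
\]
There are $e^{O(\delta\log(1/\delta))G}$ nonnegative integer vectors $w'$ with support at most $\delta G$ and total at most $24G$. For small $\delta$, we can thus fix $Z$ with $\|\one_Z-w'\|_*>G/96$ for all of them. Rounding $w$ down changes it by at most $\delta G$ in $\ell_1$. Hence $f=\one_Z-w$ satisfies $\|f\|_*\ge G/100$ and $\|f\|_1\le25G$.

Let $p$ attain $\|f\|_*$, and note that $\sum_Ap_A\le G/\sigma$. Make $K'$ independent draws, each giving line $A$ with probability $p_A\sigma/G$ and the empty set otherwise. Let $U$ be their union and $\tau=K'\sigma/G\le\delta$. Then $\tau p(x)-\tau^2/2\le\Pr\{x\in U\}\le\tau p(x)$, so
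\[
|\E f(U)|\ge\tau G/100-25\tau^2G/2\ge\delta K'\sigma.
\]
Some outcome $U$ therefore has the required discrepancy.
\end{proof}

\appendix
\section{Smaller Coresets for Subpolynomial $k$}
We prove Theorem~\ref{thm:corner}, using the notation of Section~\ref{sec:ub}. The idea is to choose strata on which $k$ directions typically vary very little, much as in partitions with low crossing number.

Let $m=0$ and $k\le\eps^{-\gamma}$ with $\gamma<1$, so that $\bar R=k^{1/(z+2)}$. Choose $C_z$ so that $\bar R^\theta\ge\log^6(1/\eps)$. Let $s=\eta Q_z$ with $\eta\le1$. We verify the hypothesis of Lemma~\ref{lem:reduction} when $\gamma$ is small in terms of $\eta$ and $\eps$ is small in terms of both. Rescaling $\eps$ and $\eta$, and increasing $C_z$, then proves the theorem. Note that $s\ge k\eps^{-2}$ and $L\lesssim\log(1/\eps)$, and that there are no bad groups.

\paragraph{Choosing the strata.} Let $p$ be the least even integer with $p\ge\log k$, so $p\le2\gamma\log(1/\eps)$. Consider a ring with radius $r\le1/2$. Put $M=\lfloor r^{-z}\rfloor$, and let $N$ be the size of the ring divided by $M$. For an $M$-element subset $T$ of the ring, define the tensor
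\[
\Theta_T=\E_{x,x'\in T}\big((x-x')/r\big)^{\otimes p}.
\]
Its Euclidean norm is at most $2^p$.

While at least $M/\eps$ points of the ring remain, we extract a \emph{special} stratum as follows. Let $\Theta$ be the sum of the tensors of the strata already extracted from this ring. Then $\|u\|_*=\langle\Theta,u^{\otimes p}\rangle^{1/p}$ is a seminorm with $\E\|\mathbf g\|_*\le2N^{1/p}\sqrt p$. By Markov's inequality and Lemma~\ref{lem:gauss}, the unit ball splits into at most $1/\eps$ parts of diameter at most $N^{1/p}\beta$, where $\beta\lesssim\sqrt{p/\log(1/\eps)}\lesssim\sqrt\gamma$. Some part contains $(x-a_i)/r$ for $M$ remaining points $x$, and we let these form $T$. Then $\langle\Theta,\Theta_T\rangle\le N\beta^p$. At the end of the process,
\[
\|\Theta\|^2\le2N^2\beta^p+4^pN.
\]
Pack the leftover points of each cluster greedily, in order of $r$. The leftover points of one ring have $y$-sum at most $1/\eps$, so they meet $O(1/\eps)$ strata. There are $O(s)$ strata in all.

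For a special stratum, let $\zeta_T$ be the law of $(x-x')/r$ under $(\nu_T\otimes\nu'_T)/M^2$. For one ring, put $\hat\Theta=\sum_T\int u^{\otimes p}\,d\zeta_T$. This is a sum of independent tensors of norm at most $2^p$, and its mean is $\Theta$. By the bounded differences inequality, with probability at least $1-\eps^z$, all of the $O(s)$ rings with special strata satisfy $\|\hat\Theta-\Theta\|\lesssim2^p\sqrt{NL}$. These rings have $N\ge1/\eps$. On this event, H\"older's inequality gives, for all unit vectors $u_1,\dots,u_k$,
\begin{equation}\label{eq:crossing}
\frac1N\sum_T\int\max_{l\le k}\langle u,u_l\rangle^2\,d\zeta_T(u)\le\big(k\|\hat\Theta\|/N\big)^{2/p}\lesssim\beta+(\eps L)^{1/p}\lesssim\sqrt\gamma.
\end{equation}

\paragraph{A smaller variance.} Let $\Gamma$ be a good group of level $R$, and let $x,x'$ lie in its ring in $Y_i$. Every center $c_l$ is at distance at least $Rr$ from $a_i$. If $u_l$ is the unit vector from $a_i$ towards $c_l$, then
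\[
\|x-c_l\|=\|a_i-c_l\|-\langle x-a_i,u_l\rangle+O(r/R).
\]
Hence $|v(x)-v(x')|\lesssim(Rr)^{z-1}\big(\max_l|\langle x-x',u_l\rangle|+r/R\big)$. We have $Mr^z\le1$ and $N\le2n_ir^z\le2n_i\rho_i^z/R^z$. By \eqref{eq:crossing}, the special strata contribute $O\big((\sqrt\gamma+R^{-2})R^{z-2}G\big)$ to $\sigma(v\one_\Gamma)^2$. By \eqref{eq:jgood}, the other strata contribute $O(jR^{2z-2}/\eps)=O(\eps R^{z-2}\Pi)$. Therefore
\begin{equation}\label{eq:smallvar}
\sigma(v\one_\Gamma)^2\lesssim(\sqrt\gamma+R^{-2}+\eps)R^{z-2}\Pi.
\end{equation}

\paragraph{Conclusion.} Fix a large $A$, then a small power of two $\alpha_*$, and take $\gamma\le\alpha_*^4$. For small $\eps$ and $R\in[\bar R/A,A\bar R]$, we have $R\ge8$ and $\alpha_R\le\alpha_*$. For a group at such a level, \eqref{eq:smallvar}, \eqref{eq:thresh} and \eqref{eq:var} give
\[
\sigma(v_{\Gamma,\alpha_*})^2\lesssim\alpha_*^2R^{z-2}\Pi.
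\]
This matches the bound \eqref{eq:increment} for an increment at scale $\alpha_*$. By \eqref{eq:hoeffding} with $u'=0$, the telescoping in Lemma~\ref{lem:chain} can start at $\alpha_*$. For these groups, $\calE(j,R)$ is then replaced by $\alpha_*^2\log(2/\alpha_*)\,j\lesssim\alpha_*j$.

Use \eqref{eq:jgood} for these levels, \eqref{eq:decay} for the other levels and \eqref{eq:Lterms} for the $L$ terms. With probability at least $1-2\eps^z$, every query satisfies
\[
Z(v^*)\lesssim\Pi\sqrt{k\bar R^z/s}\,\Big(A\sqrt{\alpha_*}+A^{-1/8}+\log^{-1/2}(1/\eps)\Big).
\]
Since $\sqrt{k\bar R^z/s}=\eps/\sqrt\eta$, this is at most $\delta_0\eps\Pi$ for suitable $A$, $\alpha_*$ and $\eps_0$. Lemma~\ref{lem:reduction} completes the proof.\qed

\end{document}
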